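\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[totalwidth=410pt, totalheight=620pt]{geometry}
\newcommand{\g}{\mathbf{g}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\We}{\mathcal{W}}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\ro}{\triangleright}
\newcommand{\lo}{\triangleleft}
\newcommand{\Proof}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hspace*{\fill}$\square$\par\medskip}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remarks}[Theorem]{Remarks}
\newtheorem{Lemma}[Theorem]{Lemma}
\begin{document}
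\title{Word maps on Kac-Moody groups: dominance and width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Let $G$ be the minimal simply connected Kac-Moody group of an indecomposable generalized Cartan matrix over a field $\F$ of characteristic zero, and let $w$ be a nontrivial element of a free group. In finite type, for algebraically closed $\F$, the word map of $w$ is dominant by a theorem of A. Borel, and every element of $G$ is a product of two of its values. E. Klimenko, B. Kunyavskii, J. Morita and E. Plotkin asked what remains of such statements in infinite type.

We show that dominance remains true. For algebraically closed $\F$, no non-zero regular function in the sense of V. G. Kac and D. Peterson vanishes on all values of $w$. We prove the corresponding theorem for Lie polynomials on Kac-Moody algebras.

We show that the bound on the width is lost. For symmetrizable matrices we give explicit unipotent elements whose commutator length grows linearly with their length. It follows that over $\mathbb C$, $\mathbb R$, or any field of infinite transcendence degree over $\Q$, every nontrivial commutator word has infinite width in every infinite type. This includes the affine groups and the groups of rank two.
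\end{abstract}

\section*{Introduction}
An element $w$ of the free group on $d$ letters defines on every group $G$ a word map $w:G^d\to G$. To describe its image $w(G)$ means to decide for which $g$ the equation $w(p_1,\ldots,p_d)=g$ can be solved. For semisimple algebraic groups the basic result is the theorem of A. Borel \cite{B}: If $w\neq1$ then the word map is dominant. Over an algebraically closed field this gives $w(G)w(G)=G$. A counterpart for Lie polynomials on semisimple Lie algebras has been proved by T. Bandman, N. Gordeev, B. Kunyavskii and E. Plotkin \cite{BGKP}.

The problem of extending these results on dominance and width to Kac-Moody groups and algebras has been posed by E. Klimenko, B. Kunyavskii, J. Morita and E. Plotkin \cite{KKMP}; for commutators see also \cite{KKP}. We know of no earlier dominance theorem for arbitrary words on minimal Kac-Moody groups of infinite type. On the width there are two relevant results. P.-E. Caprace and K. Fujiwara \cite{CF} constructed quasi-morphisms whenever the Weyl group is neither finite nor an affine Coxeter group, which makes the commutator width infinite. This leaves out the affine types and the indefinite types of rank two. W. van der Kallen \cite{vdK} showed that $SL_3({\mathbb C}[z])$ is not boundedly generated by elementary matrices, and R. K. Dennis and L. N. Vaserstein \cite{DV} deduced that its commutator width is infinite.

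In Section \ref{reg} we recall the regular functions of V. G. Kac and D. Peterson \cite{KP1}. We use that they are determined by their Taylor expansions, see C. Mokler \cite{Mo}, and we verify that the whole Kac-Moody algebra acts on them.

In Section \ref{dom} we prove Borel's theorem, with respect to these functions, for all minimal simply connected Kac-Moody groups over algebraically closed fields of characteristic zero. We also extend the theorem of \cite{BGKP} to their Lie algebras. In indefinite type the values taken on the subgroups of rank one and their conjugates are already dense. In affine type these values have constant traces in the loop realization, and we study the differential of the word map instead.

In Section \ref{wid} we construct, for symmetrizable matrices, maps from $G$ to spaces of matrices which are additive up to an error of bounded rank. They compare the two Bruhat decompositions of a central extension of $G$. The idea of measuring length by the rank of a differential form is van der Kallen's. The bound on the error comes from the theorem of X. Chen and H. Hu \cite{CH} on Hecke algebras. We obtain linear lower bounds for the commutator length, and infinite width in the cases not covered by \cite{CF}, provided that the field has infinite transcendence degree.

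Some questions remain open. Borel's theorem fails for the finer topology of $G$ as an ind-variety, as we show by an example, and we do not determine which words are dominant for that topology. In affine type and in rank two we do not decide whether the commutator width is finite over fields such as $\Q$, nor whether power words have finite width.

\tableofcontents

\section{Preliminaries}
Let $\F$ be a field of characteristic zero. Let $A=(a_{ij})_{i,j\in I}$ be an indecomposable generalized Cartan matrix with $r:=|I|<\infty$.\medskip

{\bf The Lie algebra:} Let $\g$ be generated over $\F$ by $e_i,f_i,h_i$, $i\in I$, subject to
\[
[h_i,h_j]=0,\quad [h_i,e_j]=a_{ij}e_j,\quad [h_i,f_j]=-a_{ij}f_j,\quad [e_i,f_j]=\delta_{ij}h_i
\]
and the Serre relations. For symmetrizable $A$ this is the derived Kac-Moody algebra, \cite{K}, Theorem 9.11. We have $\g=\n^-\oplus\h\oplus\n^+$, where $\h$ has the base $h_i$, $i\in I$, and $\g$ is graded by the root lattice. Roots define linear forms on $\h$ by $\al_j(h_i)=a_{ij}$. We denote by $\We$ the Weyl group, by $\si_i$ the simple reflections, and by $h_\beta$, $\si_\beta$ the coroot and the reflection of a real root $\beta$.\medskip

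{\bf The group:} Let $G$ be the minimal simply connected Kac-Moody group of $A$ over $\F$. We use the following facts, for which we refer to \cite{KP2}, \cite{Ma}.
\begin{itemize}
\item $G$ is generated by the images of homomorphisms $\iota_i:SL_2(\F)\to G$, $i\in I$. Denote by $x_i(t)$, $y_i(t)$, $t^{h_i}$, $n_i$ the images of
$\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}1&0\\t&1\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}t&0\\0&1/t\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.
The group acts on $\g$ and on the integrable highest weight modules, $x_i(t)$ by $\exp(te_i)$ and $y_i(t)$ by $\exp(tf_i)$.
\item The $t^{h_i}$ generate a torus $T\cong(\F^\times)^r$, which acts on $x_i(\F)$ and $y_i(\F)$ by the characters $\al_i$ and $-\al_i$. For $i\neq j$ the groups $x_j(\F)$ and $y_i(\F)$ commute.
\item Let $N$ be generated by $T$ and the $n_i$, so that $N/T=\We$. Let $U^\pm$ be generated by the positive resp.\ negative real root groups. For each sign, $G$ is the disjoint union of the sets $U^\pm nU^\pm$, $n\in N$. Furthermore $U^+=x_i(\F)(U^+\cap n_iU^+n_i^{-1})$, and similarly for $U^-$.
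\end{itemize}
For $t\neq0$ a computation in $SL_2$ gives
\begin{equation}\label{sl2}
x_i(t)=y_i(t^{-1})\,t^{h_i}n_i\,y_i(t^{-1}),\qquad
x_i(t)n_i=y_i(t^{-1})\,(-t)^{h_i}\,x_i(-t^{-1}).
\end{equation}

We need the following three theorems.

\begin{Theorem}\label{Borel} Let $\F$ be algebraically closed.

(a) {\rm\cite{B}} If $S$ is a connected semisimple algebraic group and $w\neq1$, then $w:S^d\to S$ is dominant.

(b) {\rm\cite{BGKP}} If $\s$ is a finite-dimensional simple Lie algebra and the Lie polynomial $P$ is not an identity of $sl_2$, then $P:\s^d\to\s$ is dominant.
\end{Theorem}

\begin{Theorem}[\cite{CH}, Section 1.2]\label{folds} There exists a number $b$, depending only on $\We$, with the following property. Let $\si_{i_1}\cdots\si_{i_l}$ be a reduced expression. Let $\tau_0,\ldots,\tau_l\in\We$ be such that for every $j\geq1$ either $\tau_j=\tau_{j-1}\si_{i_j}$, or $\tau_j=\tau_{j-1}$ and $\tau_{j-1}\al_{i_j}<0$. Then the second case occurs at most $b$ times.
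\end{Theorem}
For affine Coxeter groups, including the infinite dihedral group, this is due to G. Lusztig \cite{L}.

\begin{Theorem}[\cite{CF}]\label{qm} If $\We$ is neither finite nor an affine Coxeter group, then $G$ has a non-zero homogeneous quasi-morphism $G\to\mathbb R$.
\end{Theorem}

\section{Regular functions\label{reg}}
In this section and the next one $\F$ is algebraically closed. For $\underline i=(i_1,\ldots,i_p)\in I^p$ let $m_{\underline i}:SL_2(\F)^p\to G$ be the product of $\iota_{i_1},\ldots,\iota_{i_p}$.

\begin{Definition} A function $\phi:G^d\to\F$ is called regular if $\phi\circ(m_{\underline i_1}\times\cdots\times m_{\underline i_d})$ is a morphism of varieties for all $\underline i_1,\ldots,\underline i_d$. Denote by $\F[G^d]$ the algebra of regular functions. A subset $X\subseteq G$ is called dense if its vanishing ideal $I(X)\subseteq\F[G]$ is zero.
\end{Definition}

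It is equivalent to require that $\phi$ is polynomial on all finite products of the groups $x_i(\F)$, $y_i(\F)$, because the alternating product map $\F^4\to SL_2(\F)$ has local sections everywhere. So these are the weakly regular functions of \cite{KP1}. The algebra $\F[G^d]$ has no zero divisors, since any two points of $G^d$ lie in the image of one of the irreducible varieties of the definition.

By a {\it root subgroup} we mean a map $\gamma(t)=gx_i(t)g^{-1}$ or $\gamma(t)=gy_i(t)g^{-1}$, where $g\in G$. Its {\it tangent vector} is $\Ad(g)e_i$ resp.\ $\Ad(g)f_i$. The tangent vectors span $\g$, since their span is an ideal containing the generators. Set $(R_g\phi)(g'):=\phi(g'g)$.

Part (c) of the next proposition is the Taylor formula of \cite{Mo}, Section 2.

\begin{Proposition}\label{act} (a) The derivatives of the right translations by $x_i(t)$, $y_i(t)$, $t^{h_i}$ extend to an action $\ro$ of $\g$ on $\F[G]$.

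(b) For a root subgroup $\gamma$ with tangent vector $x$ we have $(x\ro\phi)(g)=\frac{d}{dt}\big|_{t=0}\phi(g\gamma(t))$.

(c) If $(u\ro\phi)(1)=0$ for all $u\in U(\g)$, then $\phi=0$.
\end{Proposition}

\Proof To (a): Denote the three derivatives by $E_i,F_i,H_i$. Let $D$ be in the associative algebra generated by these operators. For fixed $\phi$ and $g$, the expression $(R_{x_i(s)}DR_{x_i(t)}\phi)(g)$ is a polynomial in $s,t$ with coefficients $(E_i^kDE_i^l\phi)(g)/k!\,l!$. Therefore
\begin{equation}\label{conj}
R_{x_i(t)}DR_{x_i(t)}^{-1}=\sum_{k\geq0}\frac{t^k}{k!}(\ad E_i)^kD,
\end{equation}
the sum being finite after evaluation at $\phi$ and $g$. The same holds for $y_i$ and $F_i$.

The relation $[E_i,F_i]=H_i$ holds on $SL_2$, hence on $G$. The other relations, apart from those of Serre, follow by differentiating the relations of $T$, $x_j(\F)$, $y_i(\F)$. Now let $i\neq j$. Since $y_i(\F)$ commutes with $x_j(\F)$, formula (\ref{sl2}) gives
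\[
R_{x_i(t)}E_jR_{x_i(t)}^{-1}=t^{-a_{ij}}\,R_{y_i(1/t)n_i}\,E_j\,R_{y_i(1/t)n_i}^{-1}.
\]
Evaluated at $\phi$ and $g$, the right side is $t^{-a_{ij}}$ times a polynomial in $1/t$. By (\ref{conj}) we get $(\ad E_i)^{1-a_{ij}}E_j=0$. The relations for the $F_i$ follow by symmetry.

To (b): By (\ref{conj}) the operator $R_g\,(x\ro\,\cdot\,)\,R_g^{-1}$ is the action of $\Ad(g)x$ for the generators $g$ of $G$, hence for all $g\in G$. Apply this to $x=e_i,f_i$.

To (c): The coefficients of the polynomials $\phi(\gamma_1(t_1)\cdots\gamma_p(t_p))$, where the $\gamma_k$ are root subgroups, are of the form $(u\ro\phi)(1)$.\qed

For $x\in\g$ set $(x\lo\phi)(g):=((\Ad(g)^{-1}x)\ro\phi)(g)$. If $x$ is the tangent vector of a root subgroup $\gamma$, this is the derivative of $\phi(\gamma(t)g)$ at $t=0$. By linearity we conclude that $x\lo\phi$ is regular for all $x\in\g$, and that $\lo$ commutes with $\ro$. In the same way, for a set $X$ invariant under conjugation we get
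\begin{equation}\label{inv}
x\ro\phi-x\lo\phi\in I(X)\quad\mbox{for all}\quad\phi\in I(X),\;x\in\g.
\end{equation}

\section{Dominance of word maps\label{dom}}
The following theorem is the first main result of this paper.

\begin{Theorem}\label{main1} Let $\F$ be algebraically closed. For every word $w\neq1$ the set $w(G)$ is dense in $G$.
\end{Theorem}

\begin{Remarks} {\rm (1) Matrix coefficients of integrable modules are regular. So $w(G)$ is also dense for the topology of the strongly regular functions of \cite{KP1}.

(2) The theorem becomes false for the ind-topology, in which a set is closed if all its preimages under the maps $m_{\underline i}$ are closed. In type $A_1^{(1)}$ the group $G$ maps onto $SL_2(\F[z,z^{-1}])$. Let $Z$ be the set of all $g\in G$ such that $\tr g+2$ is a square in $\F[z,z^{-1}]$. It contains all squares of $G$, and no element of trace $z$. It is closed in the ind-topology, because the squares form a closed cone in every space of Laurent polynomials of bounded degree.}
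\end{Remarks}

In finite type the theorem is Theorem \ref{Borel} (a). We treat the other two types in turn.

\subsection{Indefinite type}
In this subsection $A$ is of indefinite type. By \cite{K}, Theorem 4.3, there exists a rational combination $h^\circ$ of the $h_i$ such that $\al_i(h^\circ)<0$ for all $i$. In particular no root vanishes on $\h$, and the real roots take infinitely many values at $h^\circ$.

\begin{Lemma}\label{lines} (a) Let $Y$ be a subspace of $\h$ which contains a real coroot and is invariant under a subgroup $\We_0$ of finite index of $\We$. Then $Y=\h$.

(b) The union of the lines $\F h_\beta$, $\beta$ a real root, is Zariski dense in $\h$.
\end{Lemma}

\Proof Let $\beta\neq\pm\gamma$ be real roots. If $\si_\beta\si_\gamma$ has finite order, then $\beta(h_\gamma)\gamma(h_\beta)\in\{0,1,2,3\}$ and $|\gamma(h_\beta)|\leq3$. Otherwise the coroots $(\si_\beta\si_\gamma)^kh_\beta$, $k\in\mathbb Z$, belong to different reflections. They span different lines of the plane $\F h_\beta+\F h_\gamma$.

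To (a): We may assume that $\We_0$ is normal and, after translating $Y$, that $Y$ contains a simple coroot. Suppose $Y\neq\h$. Since $A$ is indecomposable, there are $i,j$ with $a_{ij}\neq0$, $h_i\in Y$, $h_j\notin Y$. Let $h_\beta\in\We_0h_i$. If $\si_\beta\si_j$ had infinite order, a power of it lying in $\We_0$ would give $h_j\in Y$. Therefore the non-zero function
\[
\psi:\We_0\to\F,\qquad\psi(\si):=\al_j(\si h_i),
\]
takes only the values $0,\pm1,\pm2,\pm3$.

Let ${\bf c}\subseteq\h$ be the common kernel of the simple roots. The span $M$ of the right translates of $\psi$ is a subquotient of the $\We_0$-module $\h/{\bf c}$. As $M$ is finite-dimensional, its elements are determined by their values on a finite set. So $\psi$ has only finitely many translates, and a normal subgroup $\We_1\subseteq\We_0$ of finite index of $\We$ acts trivially on $M$.

The $\We$-module $\h/{\bf c}$ is irreducible, because an invariant subspace of $\h$ not contained in $\bf c$ contains one simple coroot, hence all. By Clifford's theorem it is a semisimple $\We_1$-module. Its space of $\We_1$-invariants is therefore non-zero, hence everything. Then the real roots define only finitely many linear forms on $\h$, which contradicts their values at $h^\circ$.

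To (b): Let $C$ be the closure of the union of these lines. Let $\cal R$ be the closure in $End(\h)$ of the set of operators $\rho_\beta:=1-\si_\beta$. Its elements have rank one and trace two. For an irreducible component ${\cal R}'$ of $\cal R$ let $Y({\cal R}')$ be the closure of $\{\rho h\mid\rho\in{\cal R}',\,h\in\h\}$. These irreducible cones cover $C$. Choose ${\cal R}'$ such that $Y:=Y({\cal R}')$ has maximal dimension.

The function $\tr(\rho\rho')$ on ${\cal R}'\times{\cal R}'$ equals $4$ on the diagonal. Therefore the pairs $(\rho_\beta,\rho_\gamma)$ with
\[
\tr(\rho_\beta\rho_\gamma)=\beta(h_\gamma)\gamma(h_\beta)\notin\{0,1,2,3\}
\]
are dense in ${\cal R}'\times{\cal R}'$. For such a pair $\F h_\beta+\F h_\gamma\subseteq C$ by the first paragraph. It follows that the irreducible set $Y+Y$ is contained in $C$, and by maximality $Y+Y=Y$. Thus $Y$ is a subspace containing a real coroot. It is a component of $C$, so its stabilizer in $\We$ has finite index. Now apply (a).\qed

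\noindent{\bf Proof of Theorem \ref{main1} in indefinite type:} Set $J:=I(w(G))$. By Theorem \ref{Borel} (a) for $SL_2$, every $\phi\in J$ vanishes on all conjugates of the groups $\iota_i(SL_2(\F))$. In particular $\phi(t^{h_\beta})=0$ for all real roots $\beta$ and all $t\in\F^\times$. The restriction of $\phi$ to $T$ is a linear combination of finitely many characters. By Lemma \ref{lines} (b) there is a coroot $h_\beta$ on which their differentials take different values. Therefore $\phi$ vanishes on $T$.

Let $U_k$ be the standard filtration of $U(\g)$. We show by induction on $k$ that $u\ro\phi$ vanishes on $T$ for all $u\in U_k$ and all $\phi\in J$. Let this be true for $k$, and let $u\in U_k$. For $x\in\h$ the function $xu\ro\phi$ vanishes on $T$, being a derivative of $u\ro\phi$ along $T$. Now let $x$ be in the root space of a root $\gamma$. By (\ref{inv}), and because $ux-xu\in U_k$, we get for all $t\in T$
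\begin{align*}
0&=\big(u\ro(x\ro\phi-x\lo\phi)\big)(t)=(ux\ro\phi)(t)-\gamma(t)^{-1}(xu\ro\phi)(t)\\
&=\big(1-\gamma(t)^{-1}\big)(xu\ro\phi)(t).
\end{align*}
The character $\gamma$ is nontrivial, so $xu\ro\phi$ vanishes on $T$. This completes the induction. By Proposition \ref{act} (c) we get $J=\{0\}$.\qed

\subsection{Affine type}
In this subsection $A$ is of affine type, twisted or not. We use the principal realization, \cite{K}, Theorem 8.7. There are a finite-dimensional simple Lie algebra $\s$ with Killing form $\kappa$, an automorphism $\mu$ of $\s$ of finite order $m$, and a primitive $m$-th root of unity $\zeta$, such that
\[
\g=L\oplus\F c,\qquad L:=\{x\in\s[z,z^{-1}]\mid x(\zeta z)=\mu\,x(z)\}.
\]
Here $c$ is central. The bracket of $x,y\in L$ is their pointwise bracket plus $(zx'\mid y)\,c$, where $(x\mid y)$ is the constant term of $\kappa(x,y)$. We have $e_i=z\bar e_i$ and $f_i=z^{-1}\bar f_i$ with nilpotent $\bar e_i,\bar f_i\in\s$, and the $\bar e_i$ generate $\s$.

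Let $S\subseteq GL(\s)$ be the adjoint group. An element $g\in G$ acts on $L=\g/\F c$ by a loop $g(z)\in S(\F[z,z^{-1}])$, which satisfies $g(\zeta z)=\mu g(z)\mu^{-1}$. Define $y_g\in L$ by $\ad y_g=z\,g(z)^{-1}g'(z)$. Then
\begin{equation}\label{Adaff}
\Ad(g)x=g(z)x+(y_g\mid x)\,c\quad\mbox{for}\quad x\in L.
\end{equation}
This is immediate for $x_i(t)$ and $y_i(t)$, and it passes to products because $y_{gh}=h(z)^{-1}y_g+y_h$.

\begin{Lemma}\label{center} If $\tr g(z)$ is not constant, then $c\in(\Ad(g)-1)\g$.
\end{Lemma}

\Proof Define $x\in\s[z,z^{-1}]$ by $\kappa(x,v)=\tr(g(z)\,\ad v)$ for $v\in\s$. Then $x\in L$ and $g(z)x=x$, and we have $\kappa(y_g,x)=z\,(\tr g(z))'$. Let $z^k$, $k\neq0$, occur in $\tr g(z)$. Then $m$ divides $k$, so $z^{-k}x\in L$. By (\ref{Adaff}) the element $(\Ad(g)-1)(z^{-k}x)$ is a non-zero multiple of $c$.\qed

\begin{Lemma}\label{lowest} For $\ve,s\in\F$ let $\xi_{\ve,s}$ be a linear form on $\s[z,z^{-1}]$, such that $\xi_{\ve,s}(x)$ is polynomial in $\ve,s$ for every $x$. Let $\Delta_{\ve,s}\in\F[z,z^{-1}][\ve,s]$ be such that $\Delta_{\ve,0}$ is a non-zero polynomial in $\ve z$. If $\xi_{\ve,s}(\Delta_{\ve,s}\,x)=0$ for all $\ve,s,x$, then all $\xi_{\ve,s}$ are zero.
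\end{Lemma}

\Proof Develop $\xi_{\ve,s}=\sum\xi^{(k,l)}\ve^ks^l$, the sum being finite on every $x$. Suppose that some coefficient is non-zero. Choose such a coefficient with minimal $l$, and among these with minimal $k$. Let $a(\ve z)^j$ be the lowest term of $\Delta_{\ve,0}$. The coefficient of $\ve^{k+j}s^l$ in $\xi_{\ve,s}(\Delta_{\ve,s}x)$ is $a\,\xi^{(k,l)}(z^jx)$. It vanishes for all $x$, which is a contradiction.\qed

\noindent{\bf Proof of Theorem \ref{main1} in affine type:} Suppose $J:=I(w(G))\neq\{0\}$. Since $1\in w(G)$, Proposition \ref{act} (c) shows that $J$ is not invariant under $\ro$. Choose $\phi\in J$ with $\g\ro\phi\not\subseteq J$. For $p\in G^d$ define $\xi_p\in\g^*$ by
\[
\xi_p(x):=(x\ro\phi)(w(p)).
\]
For fixed $x$ this is a regular function of $p$. There exists $q\in G^d$ with $\xi_q\neq0$.\medskip

(a) Let $\gamma$ be a root subgroup. Replacing $p_j$ by $p_j\gamma(t)$ changes $w(p)$ into $w(p)\prod_kg_{jk}\gamma(\pm t)g_{jk}^{-1}$. Here $k$ runs over the occurrences of the $j$-th letter in $w$, and the $g_{jk}$ are the values at $p$ of fixed words. Define
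\[
D_p:\g^d\to\g,\qquad D_p(v_1,\ldots,v_d):=\sum_{j,k}\pm\Ad(g_{jk})v_j.
\]
Differentiating $\phi\circ w=0$ by Proposition \ref{act} (b), and using that the tangent vectors span $\g$, we find $\xi_p\circ D_p=0$.

The same formula gives the differential $\s^d\to\s$ of $w:S^d\to S$. By Theorem \ref{Borel} (a), and since the characteristic is zero, it is surjective somewhere. Fix a minor $\Delta\in\F[S^d]$ of size $\dim\s$ of this differential which is not identically zero.

The subgroup $G^+$ generated by the $x_i(\F)$ is mapped onto $S$ by $g\mapsto g(1)$, because the $\bar e_i$ generate $\s$. Its loops are polynomial in $z$ with $g(0)=1$. Using Theorem \ref{Borel} (a) again, fix $p^\circ\in(G^+)^d$ such that
\[
\Delta(p^\circ(1))\neq0\quad\mbox{and}\quad\tr w(p^\circ(1))\neq\dim\s.
\]

(b) We show $\xi_p(c)=0$ for all $p$. The polynomial $\tr w(p^\circ(z))$ is not constant. So for some $k\neq0$ the coefficient $a(p)$ of $z^k$ in $\tr w(p(z))$ is a non-zero regular function of $p$. By (\ref{inv}) the form $\xi_p$ vanishes on $(\Ad(w(p))-1)\g$. Lemma \ref{center} gives $a(p)\,\xi_p(c)=0$ for all $p$. Now use that $\F[G^d]$ has no zero divisors.\medskip

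(c) By (b) we may regard $\xi_p$ as a linear form on $L$. Extend it to $\s[z,z^{-1}]$ by composing with the projection onto $L$ obtained by averaging over the automorphism $x(z)\mapsto\mu^{-1}x(\zeta z)$. This projection commutes with the loops of $G$. Therefore $\xi_p$ vanishes on the image of the $\F[z,z^{-1}]$-linear map $\s[z,z^{-1}]^d\to\s[z,z^{-1}]$ induced by $D_p$. By Cramer's rule
\[
\xi_p\big(\Delta(p(z))\,x\big)=0\quad\mbox{for all}\quad p\in G^d,\;x\in\s[z,z^{-1}].
\]
Write the components of $p^\circ$ as products of elements $x_i(t)$, and multiply all parameters by $\ve$. This gives $p^\circ_\ve\in G^d$ with $p^\circ_\ve(z)=p^\circ(\ve z)$. Write the components of $q$ as products of elements $x_i(t)$, $y_i(t)$, and multiply all parameters by $s$. This gives $q_s\in G^d$ with $q_0=1$ and $q_1=q$. Lemma \ref{lowest} applies to the family $p=p^\circ_\ve q_s$. At $\ve=0$, $s=1$ it gives $\xi_q=0$, which is a contradiction.\qed

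\subsection{Lie polynomials}
Now $A$ is again of any type. We call a function on $\g^d$ regular if it is polynomial on every finite-dimensional subspace. These functions form an algebra without zero divisors.

\begin{Theorem} Let $\F$ be algebraically closed. Let $P$ be a Lie polynomial in $d$ letters which is not an identity of $sl_2$. Then no non-zero regular function on $\g$ vanishes on $P(\g^d)$.
\end{Theorem}

\Proof In finite type this is Theorem \ref{Borel} (b). Let $J$ be the vanishing ideal of $P(\g^d)$, and let $\partial_x$ be the derivative in direction $x$. The set $P(\g^d)$ is $\Ad(G)$-invariant. Differentiating along root subgroups we see that for $\phi\in J$ and $x\in\g$ the function $\phi^x(y):=(\partial_{[x,y]}\phi)(y)$ belongs to $J$.

Let $A$ be of indefinite type. By Theorem \ref{Borel} (b) for $sl_2$ and by Lemma \ref{lines} (b), the elements of $J$ vanish on $\h$. Suppose that all their derivatives of order at most $k$ vanish on $\h$. Let $\partial$ be a product of $k$ directional derivatives. For $x$ in the root space of $\gamma$ and $h\in\h$ we get
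\[
0=(\partial\phi^x)(h)=-\gamma(h)\,(\partial_x\partial\phi)(h).
\]
So $\partial_x\partial\phi$ vanishes on $\h$, and this is also clear for $x\in\h$. By induction all derivatives of $\phi$ vanish at $0$, and $\phi=0$.

Let $A$ be of affine type and suppose $J\neq\{0\}$. Since $P(0)=0$, some $\phi\in J$ has a derivative outside of $J$. Set $\xi_p(x):=(\partial_x\phi)(P(p))$, and fix $q\in\g^d$ with $\xi_q\neq0$. The form $\xi_p$ vanishes on $[P(p),\g]$ and on the image of the differential of $P$ at $p$.

By Theorem \ref{Borel} (b) the differential of $P:\s^d\to\s$ has a non-zero minor $\Delta$ of size $\dim\s$. Evaluation at $1$ maps $\n^+$ onto $\s$. So we can choose $p^\circ\in(\n^+)^d$ such that $\Delta$ and $\kappa(P,P)$ do not vanish at $p^\circ(1)$. As $p^\circ(0)=0$, the polynomial $\kappa(P(p^\circ(z)),P(p^\circ(z)))$ is not constant.

If $y\in L$ and $z^k$, $k\neq0$, occurs in $\kappa(y,y)$, then $z^{-k}y\in L$, and $[y,z^{-k}y]$ is a non-zero multiple of $c$. As in step (b) above it follows that $\xi_p(c)=0$ for all $p$. Extending $\xi_p$ as in step (c) we get $\xi_p(\Delta(p(z))x)=0$ for all $p$ and $x$. Lemma \ref{lowest}, applied to $p=p^\circ(\ve z)+sq$, gives the contradiction $\xi_q=0$.\qed

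\section{The width of commutator words\label{wid}}
In this section $\F$ is any field of characteristic zero. Every $x_i(t)$ and $y_i(t)$ is a commutator, so $G$ is perfect. Denote by $cl(g)$ the least number of commutators with product $g$. Set $C:=2b+r$, where $b$ is the number of Theorem \ref{folds}. The following theorem is the second main result of this paper.

\begin{Theorem}\label{main2} Let $A$ be symmetrizable. Let $\si_{i_1}\cdots\si_{i_l}$ be a reduced expression. Let $t_1,\ldots,t_l\in\F^\times$, and let $k$ be the transcendence degree of $\Q(t_1,\ldots,t_l)$ over $\Q$. Then
\[
\frac{2k-l}{12\,C}\;\leq\;cl\big(x_{i_1}(t_1)\cdots x_{i_l}(t_l)\big)\;\leq\;l.
\]
\end{Theorem}

The upper bound is clear. The lower bound is proved at the end of Subsection \ref{two}. Until then $A$ is symmetrizable. We fix the standard invariant symmetric bilinear form $(\;\mid\;)$ on $\g$. It is $\Ad(G)$-invariant, $\n^\pm$ is orthogonal to $\h\oplus\n^\pm$, and $(e_i\mid f_i)\neq0$.

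\subsection{A central extension}
\begin{Lemma} For every derivation $\delta$ of $\F$ there exists a map $\theta:G\to\g$ such that
\[
\theta(gh)=\theta(g)+\Ad(g)\theta(h),
\]
\[
\theta(x_i(t))=\delta(t)e_i,\quad\theta(y_i(t))=\delta(t)f_i,\quad\theta(t^{h_i})=\frac{\delta(t)}{t}h_i,\quad\theta(n_i)=0.
\]
It satisfies $\theta(N)\subseteq\h$ and $\theta(U^\pm)\subseteq\n^\pm$.
\end{Lemma}

\Proof Let $V$ be the direct sum of the adjoint module and the fundamental highest weight modules. The center of $\g$ lies in $\h$, so $\g$ acts faithfully on $V$. The module has a form $V=V_\Q\otimes\F$ for which the $e_i,f_i,h_i$ are rational. Let $\delta$ act on the second factor, and set $\theta(g):=\delta-g\delta g^{-1}$. The displayed formulas follow by direct computation, and they show $\theta(G)\subseteq\g$. For the last statement note that every real root group is conjugate to some $x_i(\F)$ by a product of elements $n_j$.\qed

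Fix derivations $\delta_1,\ldots,\delta_k$ of $\F$, with corresponding maps $\theta_1,\ldots,\theta_k$. Let $M$ be the additive group of $k\times k$-matrices over $\F$. For $g,h\in G$ define $\omega(g,h)\in M$ by
\[
\omega(g,h)_{pq}:=\big(\theta_p(g)\mid\Ad(g)\theta_q(h)\big).
\]
By the invariance of the form, $\omega$ is a $2$-cocycle. We get a central extension $\widetilde G:=G\times M$ with multiplication
\[
(g,m)(h,m'):=(gh,\,m+m'+\omega(g,h)).
\]
It is a differential counterpart of the extensions by Steinberg symbols described in \cite{MR}. Note that the rank of $\omega(g,h)$ is at most the dimension of the span of $\theta_1(h),\ldots,\theta_k(h)$.

The cocycle vanishes on $U^\pm\times U^\pm$ (equal signs), on $U^\pm\times N$, and on $N\times U^\pm$. It also vanishes if one argument is some $n_i$. Write $[g]:=(g,0)$. Then $\widetilde U^\pm:=[U^\pm]$ are subgroups, and for $n\in N$ we have
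\begin{equation}\label{move}
[n][u]=[nun^{-1}][n]\quad\mbox{whenever}\quad u,\;nun^{-1}\in U^+\cup U^-.
\end{equation}

\subsection{Comparing the two Bruhat decompositions\label{two}}
Fix a sign. Every $\tilde g\in\widetilde G$ lies in a set $\widetilde U^\pm(n,m)\widetilde U^\pm$ with $n\in N$, $m\in M$. Here $n$ is unique. So is $m$: If $[u](n,m)[u']=(n,m')$, then $nu'n^{-1}=u^{-1}$, and (\ref{move}) gives $m=m'$. We set $m^\pm(\tilde g):=m$.

\begin{Proposition}\label{defect} For all $\tilde g,\tilde h\in\widetilde G$ the matrix $m^\pm(\tilde g\tilde h)-m^\pm(\tilde g)-m^\pm(\tilde h)$ has rank at most $C$.
\end{Proposition}

\Proof By symmetry we may take the sign $+$. It is sufficient to show that $m^+([n][u][n'])$ has rank at most $C$ for $n,n'\in N$ and $u\in U^+$. Write $n'=n_{j_1}\cdots n_{j_p}t$, where $\si_{j_1}\cdots\si_{j_p}$ is reduced and $t\in T$. Then $[n']=[n_{j_1}]\cdots[n_{j_p}][t]$. Starting with $[n][u]$ we multiply by these factors one after the other.

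Suppose that we have reached an element of $\widetilde U^+(\nu,m)[v]$, where $\nu\in N$, $v\in U^+$, and that the next factor is $[n_j]$. Write $v=x_j(a)v'$ with $v'\in U^+\cap n_jU^+n_j^{-1}$. By (\ref{move}) the product lies in
\[
\widetilde U^+(\nu,m)[x_j(a)][n_j]\,\widetilde U^+.
\]
If $a=0$ or $\nu\al_j>0$, then by (\ref{move}) this set is $\widetilde U^+(\nu n_j,m)\widetilde U^+$.

Now let $a\neq0$ and $\nu\al_j<0$. By (\ref{sl2}) we have $x_j(a)n_j=y\tau x$ with $y\in y_j(\F)$, $\tau=(-a)^{h_j}$, $x\in x_j(\F)$. Furthermore $[y][\tau][x]=(y\tau x,\omega(y\tau,x))$ and $\nu y\nu^{-1}\in U^+$. So the set is
\[
\widetilde U^+\big(\nu\tau,\;m-\omega(y\tau,x)+\omega(\nu,\tau)\big)\widetilde U^+.
\]
Both new terms have rank at most one. The image of $\nu$ in $\We$ has not changed, and by Theorem \ref{folds} this case occurs at most $b$ times.

The last factor $[t]$ adds a term $\omega(\nu,t)$, which has rank at most $r$.\qed

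The difference $\Phi(g):=m^-(\tilde g)-m^+(\tilde g)$ does not depend on the lift $\tilde g$ of $g\in G$. We have $\Phi(1)=0$, and by Proposition \ref{defect}
\begin{equation}\label{quasi}
\mathrm{rank}\big(\Phi(gh)-\Phi(g)-\Phi(h)\big)\leq2C\quad\mbox{for all}\quad g,h\in G.
\end{equation}

\begin{Proposition}\label{value} Let $g=x_{i_1}(t_1)\cdots x_{i_l}(t_l)$, where $\si_{i_1}\cdots\si_{i_l}$ is reduced and $t_1,\ldots,t_l\in\F^\times$. Let $X$ be the $k\times l$-matrix with entries $\delta_p(t_j)/t_j$. Then $\Phi(g)=XBX^{\top}$, where $B$ is an invertible upper triangular $l\times l$-matrix.
\end{Proposition}

\Proof Since $g\in U^+$ we have $m^+([g])=0$ and $[g]=[x_{i_1}(t_1)]\cdots[x_{i_l}(t_l)]$. Let $X_j$ be the $j$-th column of $X$. Set $\nu_j:=t_j^{h_{i_j}}n_{i_j}$ and $u_j:=y_{i_j}(t_j^{-1})$. Then
\[
\theta_p(u_j)=-X_{pj}t_j^{-1}f_{i_j},\qquad\theta_p(\nu_j)=X_{pj}h_{i_j},\qquad\Ad(\nu_j)f_{i_j}=-t_j^2e_{i_j}.
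\]
Because $\Ad(u_j)$ fixes $f_{i_j}$ we find
\[
\omega(u_j\nu_j,u_j)_{pq}=\big(\theta_p(u_j)+\theta_p(\nu_j)\mid\Ad(\nu_j)\theta_q(u_j)\big)=-(e_{i_j}\mid f_{i_j})X_{pj}X_{qj}.
\]
With (\ref{sl2}) it follows that
\[
[x_{i_j}(t_j)]=[u_j]\,\tilde\nu_j\,[u_j],\quad\mbox{where}\quad\tilde\nu_j:=\big(\nu_j,\,(e_{i_j}\mid f_{i_j})X_jX_j^\top\big).
\]
Every element of $U^-$ is a product $y_{i_j}(a)v'$ with $v'\in U^-\cap\nu_jU^-\nu_j^{-1}$. Since the expression is reduced, $\nu_1\cdots\nu_{j-1}$ conjugates $y_{i_j}(a)$ into $U^-$. By (\ref{move}) and induction on $l$ we get $[g]\in\widetilde U^-\tilde\nu_1\cdots\tilde\nu_l\,\widetilde U^-$.

Set $b_j:=\si_{i_1}\cdots\si_{i_{j-1}}h_{i_j}$. Then $\omega(\nu_1\cdots\nu_{j-1},\nu_j)=\sum_{j'<j}(b_{j'}\mid b_j)X_{j'}X_j^\top$. Therefore
\[
\Phi(g)=m^-([g])=\sum_j(e_{i_j}\mid f_{i_j})X_jX_j^\top+\sum_{j'<j}(b_{j'}\mid b_j)X_{j'}X_j^\top.
\]
This has the required form, the diagonal entries of $B$ being $(e_{i_j}\mid f_{i_j})\neq0$.\qed

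\noindent{\bf Proof of Theorem \ref{main2}:} Choose $k$ algebraically independent elements among $t_1,\ldots,t_l$. The partial derivatives with respect to these elements extend to derivations $\delta_1,\ldots,\delta_k$ of $\F$. Then $X$ has rank $k$. By Proposition \ref{value} and Sylvester's inequality, $\Phi(g)$ has rank at least $2k-l$.

Let $g$ be a product of $p\geq1$ commutators. We apply (\ref{quasi}) $4p-1$ times to split this product into its $4p$ factors. We apply it $2p$ more times to the sums $\Phi(h)+\Phi(h^{-1})$. So $\Phi(g)$ has rank at most $12\,Cp$.\qed

\subsection{Words of infinite width}
A word $w\neq1$ takes non-central values on $SL_2(\F)$, so its values generate $G$. Its {\it width} is the least $p$ such that every element of $G$ is a product of $p$ values of $w$ or $w^{-1}$, and is infinite if there is no such $p$.

\begin{Corollary} Let $\F$ have infinite transcendence degree over $\Q$, and let $A$ be not of finite type. Then every word $w\neq1$ of the commutator subgroup of a free group has infinite width in $G$. In particular, over $\mathbb C$ such a word has finite width if and only if $A$ is of finite type.
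\end{Corollary}

\Proof The commutator length is bounded on the values of $w$ and $w^{-1}$. So it is sufficient to show that it is unbounded on $G$. If $A$ is symmetrizable, apply Theorem \ref{main2} with $k=l$. There are reduced expressions of any length $l$, since $\We$ is infinite.

If $A$ is not symmetrizable, its diagram contains a cycle which is not simply laced. Then $\We$ is neither finite nor affine, and Theorem \ref{qm} applies. A non-zero homogeneous quasi-morphism is unbounded on $G$, but it is bounded on the products of a fixed number of commutators.

In finite type the width over $\mathbb C$ is at most two by Theorem \ref{Borel} (a).\qed

\end{document}
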